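\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\wt}{wt}
\newcommand{\odiam}{\overrightarrow{\diam}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\title{An asymptotic min--max formula for oriented diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected bridgeless graph with $n$ vertices and diameter $d$. Let $\theta(G)$ be the least number such that every two vertices are joined by two edge-disjoint paths of total length at most $\theta(G)$. Every strong orientation of $G$ has diameter at least $\theta(G)/2$. We prove that the oriented diameter of $G$ equals $\theta(G)/2+O(d\log n)$, and that the order of the error term cannot be improved. The orientation is found in polynomial time, and it makes the round trip between every two vertices optimal up to an error of the same order.

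We also solve the extremal problem of Chv\'atal and Thomassen asymptotically for every order $n\ge d^2$. The largest oriented diameter is $\psi(d^{-1}\log_2 n)\,d^2+O(d^{3/2})$, where $\psi$ is an explicit piecewise quadratic function increasing from $1/4$ to $1/2$. In particular, the known coefficient $1/2$ drops to $1/4$ for graphs of subexponential order.
\end{abstract}

\textbf{Keywords.} Strong orientation, oriented diameter, edge-disjoint paths, min--max formula.

\section{Introduction}

Graphs are finite and loopless throughout, and parallel edges are permitted unless a graph is called simple. Every edge has a positive length, equal to $1$ unless other lengths are given, and distances are measured in these lengths. An orientation is strong if each vertex can reach every other vertex along a directed path. Robbins~\cite{Robbins} showed that the connected graphs with a strong orientation are exactly the bridgeless ones. For such a graph $G$, the oriented diameter $\odiam(G)$ is the least diameter of a strong orientation.

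Chv\'atal and Thomassen~\cite{CT} asked how much an orientation must stretch the diameter. Writing $f(d)$ for the largest oriented diameter of a bridgeless simple graph of diameter $d$, they placed $f(d)$ between $d^2/2+d$ and $2d^2+2d$. Babu, Benson, Rajendraprasad and Vaka~\cite{BBRV} lowered the leading coefficient of the upper bound to $1.373$. The correct coefficient $1/2$ was found independently by Ai, Feng, Lei and Ren~\cite{AFLR} and by Chen, Lin, Wang and Zheng~\cite{CLWZ}. The two groups then proved jointly~\cite{ACF} that
\[
\lceil d^2/2\rceil+d\le f(d)\le\lceil d^2/2\rceil+d+18 .
\]
For small diameters, $f(2)=6$~\cite{CT}, $f(3)=9$~\cite{WC} and $12\le f(4)\le16$~\cite{FLLR}.

These results describe the worst graphs, and the known extremal examples have exponentially many vertices. They do not tell us which graphs have large oriented diameter, or how large it is for a given graph. Computing it exactly is NP-hard~\cite{CT}, and algorithms have been developed for special classes such as chordal graphs~\cite{FMR} and planar graphs~\cite{EN,GH}.

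There is one obvious obstruction. Let $\tau(u,v)$ be the least total length of two edge-disjoint $u$--$v$ paths, with $\tau(u,u)=0$, and let $\theta(G)=\max_{u,v}\tau(u,v)$. No edge of a closed directed walk separates two of its vertices. By Menger's theorem, every strong orientation $D$ therefore satisfies
\begin{equation}\label{eq:lower}
\dist_D(u,v)+\dist_D(v,u)\ge\tau(u,v),
\end{equation}
and so $\odiam(G)\ge\theta(G)/2$. For a single pair, equality in \eqref{eq:lower} can be attained; orientations serving a few prescribed pairs were studied by Hassin and Megiddo~\cite{HM}. The closest earlier work on all pairs is that of Guttmann-Beck and Hassin~\cite{GH}. They compared round trips with shortest cycles through two vertices, and obtained a bound within a constant factor for planar graphs. Our main theorem shows that, in every graph, \eqref{eq:lower} is the only obstruction up to an additive error.

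\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a connected bridgeless graph with $n\ge2$ vertices and arbitrary positive edge lengths, and suppose that no distance and no edge length exceeds $d$. Then
\[
\frac{\theta(G)}2\le\odiam(G)\le\frac{\theta(G)}2+Cd\log n .
\]
The upper bound holds for an orientation $D$ that can be found in polynomial time and also satisfies
\[
\dist_D(u,v)+\dist_D(v,u)\le\tau(u,v)+Cd\log n\qquad(u,v\in V(G)).
\]
\end{theorem}

For unit lengths, $d$ may be taken to be the diameter. Thus, whenever the oriented diameter is much larger than $d\log n$, it is determined up to a factor $1+o(1)$ by a single pair of vertices and can be computed to that accuracy. The error term is best possible up to the value of $C$, already for simple planar graphs with unit lengths (Lemma~\ref{lem:sharp}).

The same parameter governs two other classical objectives. The oriented radius~\cite{CT} is the minimum, over orientations $D$ and vertices $s$, of $\max_v\max\{\dist_D(s,v),\dist_D(v,s)\}$. The minimum average distance of an orientation was studied in~\cite{DOW}.

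\begin{corollary}\label{cor:radius}
Under the hypotheses of Theorem~\ref{thm:main}, the oriented radius of $G$ is $\theta(G)/4+O(d\log n)$. The minimum average distance of a strong orientation is half the average value of $\tau$ plus $O(d\log n)$.
\end{corollary}

Our second theorem returns to the extremal problem. Let $f(d,n)$ be the largest oriented diameter of a connected bridgeless simple graph with unit lengths, diameter at most $d$, and at most $n$ vertices.

\begin{theorem}\label{thm:order}
Uniformly for $d\ge4$ and $n\ge d^2$,
\[
f(d,n)=\psi\Bigl(\frac{\log_2n}{d}\Bigr)d^2+O(d^{3/2}),\qquad
\psi(x)=\begin{cases}
\frac14+2x^2,&0\le x\le\frac14,\\[2pt]
\frac12-2\bigl(\frac12-x\bigr)^2,&\frac14\le x\le\frac12,\\[2pt]
\frac12,&x\ge\frac12.
\end{cases}
\]
\end{theorem}

Hence the coefficient $1/2$ of~\cite{ACF,AFLR,CLWZ} requires $2^{(1/2-o(1))d}$ vertices, and the correct coefficient for all orders $d^2\le n\le2^{o(d)}$ is $1/4$. We do not recover the linear term of~\cite{ACF}, and we do not determine $f(d)$ exactly.

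The proof of Theorem~\ref{thm:main} rests on the observation that $\tau$ is additive along every path of a shortest-path tree, up to an error $O(d)$. We orient the graph in rounds, growing a subtree from a suitable root. Growing an oriented subgraph by ears and contracting it goes back to~\cite{CT}, where each round advances by one distance layer. Our rounds instead absorb whole heavy paths, in the sense of Sleator and Tarjan~\cite{ST}. As in Bor\r{u}vka's algorithm, $O(\log n)$ rounds suffice, and each loses only $O(d)$. The comparison of $\tau$ with return paths is a coarse form of Suurballe's method~\cite{Su}. For Theorem~\ref{thm:order} we use the central subgraph of~\cite{ACF}, and then balance the two root distances by assigning integer states to the vertices. The lower bounds come from variants of the graphs in~\cite{CT}.

We now fix some notation. The length of a path or subgraph $P$ is $|P|$, and $P[x,y]$ is the subpath between $x$ and $y$. If $P$ is a path with a chosen direction, $G_P$ is the mixed graph in which the edges of $P$ may be traversed only in that direction and all other edges in both directions. In a rooted spanning tree $T$, the last common vertex of the root paths of $u$ and $v$ is $u\wedge v$. A vertex set is \emph{initial} if it induces a subtree of $T$ containing the root. The \emph{branches} of an initial set $U$ are the components of $T-U$, and the \emph{parent} of a branch is its unique $T$-neighbour in $U$. Loops created by contraction are deleted. Contraction preserves bridgelessness and does not increase distances or $\tau$. Logarithms have base $2$, implied constants are absolute, and $(x)_+=\max\{x,0\}$.

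Section~\ref{sec:tau} establishes the additivity of $\tau$. Section~\ref{sec:branch} orients a single branch along a prescribed path. Section~\ref{sec:join} combines the branches and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:radius}. Section~\ref{sec:order} gives the lower-bound constructions and proves Theorem~\ref{thm:order}.

\section{Pairs of edge-disjoint paths}\label{sec:tau}

The main statement of this section is Lemma~\ref{lem:additive}, which shows that $\tau$ behaves like a tree metric. Lemma~\ref{lem:centre} then supplies a root, and Lemma~\ref{lem:delta} describes the directed distances that our orientation will realise.

Until the end of Section~\ref{sec:join}, the graph $G$ and the number $d$ are as in Theorem~\ref{thm:main}. A rooted spanning tree is \emph{shallow} if all its root paths have length at most $d$. Every shortest-path tree of $G$ is shallow. The first lemma holds in every connected bridgeless graph.

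\begin{lemma}\label{lem:return}
The function $\tau$ is a metric. If $P$ is a path directed from $u$ to $v$, then
\begin{equation}\label{eq:return-lower}
\tau(u,v)\le|P|+\dist_{G_P}(v,u).
\end{equation}
For every directed path $P$ and all vertices $x,y$,
\begin{equation}\label{eq:return-upper}
\dist_{G_P}(x,y)\le\tau(x,y)+|P|.
\end{equation}
\end{lemma}

\begin{proof}
If a connected subgraph $F$ contains $u$ and $v$ and none of its edges separates them, then $\tau(u,v)\le|F|$ by Menger's theorem. Applying this to the union of two optimal pairs of paths gives the triangle inequality. Next let $F$ be the union of $P$ and a $v$--$u$ path of $G_P$. An edge of $F$ separating $u$ from $v$ would be traversed by these two paths in opposite directions, which $G_P$ forbids. This proves \eqref{eq:return-lower}.

For \eqref{eq:return-upper}, let $F$ be the union of $P$ and an optimal pair of $x$--$y$ paths. Let $Z$ be the set of vertices reachable from $x$ in $G_P$ using only edges of $F$. Every edge of $F$ with exactly one end in $Z$ belongs to $P$ and is directed into $Z$. Thus $P$ never leaves $Z$, and there is at most one such edge. If $y\notin Z$, each of the two edge-disjoint paths would contain one. Hence $y\in Z$, and $\dist_{G_P}(x,y)\le|F|$.
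\end{proof}

\begin{lemma}\label{lem:additive}
Let $T$ be a shallow spanning tree of $G$. If $u$ and $v$ lie on a common fundamental cycle of $T$, and in particular if they are adjacent, then $\tau(u,v)\le3d$. For arbitrary $u,v$ and every vertex $w$ on the $u$--$v$ path of $T$,
\begin{equation}\label{eq:additive}
\tau(u,w)+\tau(w,v)\le\tau(u,v)+11d .
\end{equation}
\end{lemma}

\begin{proof}
Paths of $T$ have length at most $2d$, so fundamental cycles have length at most $3d$. Every edge lies on one, because $G$ is bridgeless.

For \eqref{eq:additive} we may assume $w\ne u$. Let $P$ be the path of $T$ directed from $u$ to $v$. By \eqref{eq:return-upper}, $G_P$ contains a $v$--$u$ path $W$ with $|W|\le\tau(u,v)+2d$. For a vertex $x$, let $\pi(x)$ be the vertex of $P$ nearest to $x$ in $T$. The tree path between $x$ and $\pi(x)$ has length at most $2d$ and uses no edge of $P$. Since $\pi(v)=v$ and $\pi(u)=u$, the path $W$ has consecutive vertices $x,y$ with $\pi(x)\in P[w,v]$ and $\pi(y)\notin P[w,v]$.

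From $w$, follow $P$ to $\pi(x)$, the tree to $x$, and $W$ to $u$. This is a walk in $G_P$, so \eqref{eq:return-lower} applied to $P[u,w]$ gives $\tau(u,w)\le|P|+2d+|W[x,u]|$. From $v$, follow $W$ to $y$, the tree to $\pi(y)$, and $P$ to $w$. In the same way, $\tau(w,v)\le|P|+2d+|W[v,y]|$. The two subpaths of $W$ share only the edge $xy$. The sum of the two bounds is therefore at most $8d+|W|+d\le\tau(u,v)+11d$.
\end{proof}

\begin{lemma}\label{lem:centre}
There is a vertex $s$ with $\tau(s,x)\le\theta(G)/2+14d$ for every vertex $x$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(G)$, choose $u,v$ with $\tau(u,v)=\theta$, and fix a shallow spanning tree. Let $s$ be the first vertex on the tree path from $u$ to $v$ with $\tau(u,s)\ge\theta/2$. Then $\tau(u,s)\le\theta/2+3d$, and hence $\tau(s,v)\ge\theta/2-3d$. For every $x$, the vertex $s$ lies on the tree path from $x$ to $u$ or on the tree path from $x$ to $v$. In either case \eqref{eq:additive} gives $\tau(s,x)\le\theta+11d-(\theta/2-3d)$.
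\end{proof}

Now let $s$ be any vertex, let $T$ be a shortest-path tree rooted at $s$, and define
\[
h(v)=\tau(s,v),\qquad \delta(u,v)=\tfrac12\bigl(\tau(u,v)+h(u)-h(v)\bigr).
\]
Since $\tau$ is a metric, $\delta$ satisfies the directed triangle inequality, and
\begin{equation}\label{eq:delta-basic}
0\le\delta(u,v)\le\min\{\tau(u,v),h(u)\},\qquad \delta(u,v)+\delta(v,u)=\tau(u,v).
\end{equation}
The next lemma says that, in terms of $\delta$, moving towards the root costs a whole round trip and moving away from it is almost free.

\begin{lemma}\label{lem:delta}
For all vertices $u,v$, we have $|\delta(u,v)-\tau(u,u\wedge v)|\le11d$.
\end{lemma}

\begin{proof}
Put $w=u\wedge v$. By the triangle inequality and \eqref{eq:additive}, the three numbers $\tau(u,v)$, $h(u)$ and $h(v)$ fall short of
\[
\tau(u,w)+\tau(w,v),\qquad h(w)+\tau(w,u),\qquad h(w)+\tau(w,v),
\]
respectively, by amounts between $0$ and $11d$. Substitute these into the definition of $\delta$.
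\end{proof}

\section{Orienting one branch}\label{sec:branch}

In this section we direct a tree path $P$ away from the root and add a shortest return path $W$. The path $W$ can be much longer than $d$ and may seldom meet $P$. We join it to $P$ by tree paths, directed alternately away from $P$ and towards $P$ at intervals of order $d$. A directed route can then change between $P$ and $W$ almost anywhere.

\begin{lemma}\label{lem:branch}
Let $J$ be a connected bridgeless graph with edge lengths at most $d$. Let $S$ be a shallow spanning tree of $J$ whose root $o$ has degree one in $S$. Let $P$ be the path of $S$ directed from $o$ to a vertex $q\ne o$, and put $g(v)=\dist_{J_P}(v,o)$. Then $J$ has an oriented subgraph $K$ containing $P$ such that $V(K)$ is initial and
\begin{equation}\label{eq:branch}
\dist_K(u,v)\le\bigl(g(u)-g(v)\bigr)_++100d\qquad(u,v\in V(K)).
\end{equation}
Exactly two arcs of $K$ meet $o$: the first edge of $P$, and an arc entering $o$ that is not an edge of $S$.
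\end{lemma}

\begin{proof}
We first construct $K$. We then prove \eqref{eq:branch} on $P$, and finally extend it to all vertices.

The function $g$ is finite by \eqref{eq:return-upper}. Let $W$ be a shortest $q$--$o$ path in $J_P$, and direct it from $q$ to $o$. This agrees with the direction of $P$. Along $W$, the value of $g$ decreases by exactly the distance travelled. Let $S'$ be the union of the root paths of the vertices of $W$; it contains $P$. For $p\in P$, let $S_p$ be the component of $S'-E(P)$ containing $p$. In particular, $S_o=\{o\}$. Since $S$ is shallow,
\begin{align}
|g(v)-g(v')|&\le d&&\text{if $v$ is an ancestor of $v'$ in the same $S_p$},\label{eq:side}\\
g(p)&\le g(p')+d&&\text{if $p$ precedes $p'$ on $P$}.\label{eq:mono}
\end{align}

Call $p\in P$ \emph{outward} if $\lfloor g(p)/(4d)\rfloor$ is even, and \emph{inward} otherwise. Direct all edges of $S_p$ that are not in $W$ away from $p$ in the first case, and towards $p$ in the second. Let $K$ be the resulting orientation of $S'\cup W$. Its vertex set is initial, and the arcs at $o$ are as claimed.

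Call $p$ \emph{marked} if $S_p$ meets $W$, and let $w_p$ be a vertex of $W$ in $S_p$ nearest to $p$. Thus $w_o=o$ and $w_q=q$. The tree path between $p$ and $w_p$ contains no edge of $W$. It is therefore directed from $p$ to $w_p$ if $p$ is outward, and from $w_p$ to $p$ if $p$ is inward.

Suppose $4(j+1)d\le g(q)$ for an integer $j\ge0$. The values of $g$ on $W$ descend from $g(q)$ to $0$ in steps of at most $d$, so one of them lies in $[4jd+d,4jd+2d]$. By \eqref{eq:side}, some marked $p$ has $g(p)\in[4jd,4jd+3d]$. Consequently, every closed interval of length $12d$ in $[0,g(q)]$ contains the $g$-values of an outward marked vertex and of an inward marked vertex.

For $0\le x\le g(q)+d$, we choose two marked vertices as follows.
\begin{itemize}
\item If $x+14d\le g(q)$, let $a(x)$ be outward with $g(a(x))\in[x+2d,x+14d]$. Otherwise let $a(x)=q$.
\item If $x\ge14d$, let $b(x)$ be inward with $g(b(x))\in[x-14d,x-2d]$. Otherwise let $b(x)=o$.
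\end{itemize}
In all cases $K$ has directed paths of length at most $d$ from $a(x)$ to $w_{a(x)}$ and from $w_{b(x)}$ to $b(x)$. By \eqref{eq:side},
\[
g(w_{a(x)})\le x+15d,\qquad g(w_{b(x)})\ge x-15d .
\]
Also, $g(w_{a(x)})\ge x+d$ unless $a(x)=q$, and $g(w_{b(x)})\le x-d$ unless $b(x)=o$.

We claim that all $p,p'\in P$ satisfy
\begin{equation}\label{eq:onP}
\dist_K(p,p')\le\bigl(g(p)-g(p')\bigr)_++34d .
\end{equation}
This is clear unless $p'$ strictly precedes $p$. In that case put $a=a(g(p))$ and $b=b(g(p'))$. By \eqref{eq:mono}, $a$ does not come before $p$ on $P$, and $b$ does not come after $p'$. The vertex $w_b$ does not come before $w_a$ on $W$: either $a=q$, or $b=o$, or
\[
g(w_b)\le g(p')-d\le g(p)<g(w_a).
\]
Follow $P$ from $p$ to $a$, pass to $w_a$, follow $W$ to $w_b$, pass to $b$, and follow $P$ to $p'$. The segment of $W$ has length at most $g(p)-g(p')+30d$, and each of the other four segments has length at most $d$. This proves \eqref{eq:onP}.

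Next let $w\in W$, and put $a=a(g(w))$ and $b=b(g(w))$. The vertices $w_a,w,w_b$ occur on $W$ in this order, possibly with coincidences. Hence $\dist_K(a,w)\le16d$ and $\dist_K(w,b)\le16d$, while $g(a)$ and $g(b)$ differ from $g(w)$ by at most $14d$.

A vertex $v$ of $K$ outside $P\cup W$ lies in some $S_p$. Take the tree path from its nearest ancestor in $P\cup W$, through $v$, to a nearest descendant in $W$. This path contains no edge of $W$, so it is directed in one of its two senses. Its length is at most $d$, and \eqref{eq:side} applies to it.

It follows that every $v\in V(K)$ has vertices $v',v''\in P$ with $\dist_K(v,v')\le17d$ and $\dist_K(v'',v)\le17d$, whose $g$-values differ from $g(v)$ by at most $15d$. Applying \eqref{eq:onP} to $u'$ and $v''$ gives \eqref{eq:branch}, since $17+30+34+17\le100$.
\end{proof}

\section{Joining the branches}\label{sec:join}

We now apply Lemma~\ref{lem:branch} to many branches at once. The return path of a branch interferes with at most one other branch, so a constant proportion of the branches can be treated together. Lemma~\ref{lem:round} shows that such a round adds only $O(d)$ to the error, and Theorem~\ref{thm:rooted} follows by iteration.

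Retain $s$, $T$, $h$ and $\delta$ from Section~\ref{sec:tau}. For an initial set $U$, let $\Phi(U)$ be the sum of $|V(Q)|^2$ over its branches $Q$. An oriented subgraph $D$ has \emph{error at most $E$} if $\dist_D(u,v)\le\delta(u,v)+E$ for all $u,v\in V(D)$.

\begin{lemma}\label{lem:round}
Let $D$ be an oriented subgraph of $G$ with error at most $E$, and suppose that $U=V(D)$ is initial and $U\ne V(G)$. Then $D$ extends to an oriented subgraph $D'$ with error at most $E+250d$, such that $U'=V(D')$ is initial and $\Phi(U')\le\frac56\Phi(U)$.
\end{lemma}

\begin{proof}
For each vertex $v$, let $\bar v$ be the last vertex of $U$ on the root path of $v$. Thus $\bar v=v$ on $U$, and otherwise $\bar v$ is the parent of the branch containing $v$.

\emph{Construction.} Consider a branch $Q$ with parent $x_Q$. Contract all vertices outside $Q$ to a vertex $o$, obtaining a graph $J$. The tree $Q$ together with its edge to $x_Q$ is a shallow spanning tree of $J$. Let $P$ start with this edge and then move repeatedly to a child with the largest number of descendants, until it reaches a leaf. Every component of $Q-V(P)$ has at most $|V(Q)|/2$ vertices.

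Let $K_Q$ be given by Lemma~\ref{lem:branch}. Its arc entering $o$ corresponds to an edge $z_Qy_Q\notin E(T)$ with $z_Q\in Q$ and $y_Q\notin Q$. The fundamental cycle of this edge contains both $x_Q$ and $\bar y_Q$. By Lemma~\ref{lem:additive},
\begin{equation}\label{eq:close}
\tau(x_Q,\bar y_Q)\le3d .
\end{equation}

If $y_Q\notin U$, call the branch containing $y_Q$ the \emph{partner} of $Q$. Join each branch to its partner. Every subgraph of the resulting graph has at most as many edges as vertices, so the graph is $3$-colourable. Choose a colour class contributing at least $\Phi(U)/3$ to $\Phi(U)$, and call its branches \emph{active}. No partner of an active branch is active.

For each active $Q$, add to $D$ the arcs of $K_Q$, with their original ends, and the tree path from $y_Q$ to $\bar y_Q$, directed towards the root. These choices are consistent. Indeed, each added edge has an end outside $U$, the graphs $K_Q$ of different active branches share no edge, and all tree edges used in inactive branches point towards the root. Let $D'$ be the result. Its vertex set is initial. The contribution of each active branch to $\Phi$ is at least halved, and no contribution increases. Hence $\Phi(U')\le\frac56\Phi(U)$.

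\emph{Routes to and from $U$.} Put $e(u)=\tau(u,\bar u)$ if $u$ lies in an active branch, and $e(u)=0$ otherwise. We claim that every $u\in U'$ has vertices $u^+,u^-\in U$ with
\begin{equation}\label{eq:ports}
\tau(u^\pm,\bar u)\le3d,\qquad \dist_{D'}(u,u^+)\le e(u)+102d,\qquad \dist_{D'}(u^-,u)\le102d .
\end{equation}
For $u\in U$, take $u^\pm=u$.

Let $u$ lie in an active branch $Q$, and take $u^+=\bar y_Q$ and $u^-=x_Q$. Inequality \eqref{eq:return-upper} in $J$ gives $g(u)\le\tau(u,\bar u)+d$. Since $g(o)=0$, the claim follows from \eqref{eq:branch} and \eqref{eq:close}, allowing a further $d$ for the path from $y_Q$ to $\bar y_Q$.

Finally, let $u$ lie in an inactive branch, on the path from $y_Q$ to $\bar y_Q$ for some active $Q$. Take $u^+=\bar u=\bar y_Q$ and $u^-=x_Q$. The route from $x_Q$ through $z_Q$ and $y_Q$ to $u$ has length at most $100d+d+d$. This proves \eqref{eq:ports}.

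\emph{The error.} Let $u,v\in U'$. Travel from $u$ to $u^+$, then in $D$ to $v^-$, and then to $v$. By \eqref{eq:delta-basic}, \eqref{eq:ports} and the triangle inequality for $\delta$,
\begin{equation}\label{eq:via}
\dist_{D'}(u,v)\le e(u)+\delta(\bar u,\bar v)+E+210d .
\end{equation}
Put $w=u\wedge v$. If $u$ and $v$ do not lie in a common branch, then $w=\bar u\wedge\bar v$, and $\bar u$ lies on the tree path from $u$ to $w$. Lemma~\ref{lem:delta} and \eqref{eq:additive} give
\[
e(u)+\delta(\bar u,\bar v)\le\tau(u,\bar u)+\tau(\bar u,w)+11d\le\tau(u,w)+22d\le\delta(u,v)+33d .
\]
If they lie in a common inactive branch, then $e(u)=\delta(\bar u,\bar v)=0$. In both cases \eqref{eq:via} suffices.

Suppose that $u$ and $v$ lie in a common active branch $Q$, so that $w\in Q$. Inequality \eqref{eq:return-upper} in $J$ gives $g(u)\le g(w)+\tau(u,w)+d$. The tree path from $w$ to $v$ is a path in $J_P$, so $g(w)\le g(v)+d$. By \eqref{eq:branch} and Lemma~\ref{lem:delta},
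\[
\dist_{K_Q}(u,v)\le\tau(u,w)+102d\le\delta(u,v)+113d .
\]
A shortest path of $K_Q$ passes through $o$ at most once. If it does, we continue from $y_Q$ to $\bar y_Q$ and then in $D$ to $x_Q$. By \eqref{eq:close}, this adds at most $E+4d$. The error of $D'$ is thus at most $E+250d$ in every case.
\end{proof}

\begin{theorem}\label{thm:rooted}
For every vertex $s$, the graph $G$ has a strong orientation $D$ with
\[
\dist_D(u,v)\le\tfrac12\bigl(\tau(u,v)+\tau(s,u)-\tau(s,v)\bigr)+2250\,d\log n\qquad(u,v\in V(G)).
\]
\end{theorem}

\begin{proof}
Start with $U=\{s\}$ and error zero, and apply Lemma~\ref{lem:round} until $U=V(G)$. Initially $\Phi<n^2$, and $\Phi\ge1$ as long as a branch remains. There are therefore at most $2\log n/\log(6/5)+1\le9\log n$ rounds. Orient any unused edges arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from \eqref{eq:lower}. Apply Theorem~\ref{thm:rooted} at the vertex $s$ of Lemma~\ref{lem:centre}. By \eqref{eq:delta-basic}, we have $\delta(u,v)\le h(u)\le\theta(G)/2+14d$ and $\delta(u,v)+\delta(v,u)=\tau(u,v)$. Both upper bounds follow, with $C=4500$.

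The values of $\tau$ can be computed in polynomial time~\cite{Su}. The rest of the construction uses only shortest paths, contractions and greedy colouring.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
For the average distance, sum \eqref{eq:lower} and the last inequality of Theorem~\ref{thm:main} over all pairs.

For the radius, write $\theta=\theta(G)$ and $E=2250\,d\log n$. Every vertex $s$ has $\tau(s,v)\ge\theta/2$ for some $v$, so \eqref{eq:lower} gives the lower bound $\theta/4$. Now take $s$ from Lemma~\ref{lem:centre} and $D$ from Theorem~\ref{thm:rooted}. Then $\dist_D(s,v)\le E$ and $\dist_D(v,s)\le h(v)+E$ for all $v$.

Let $Z=\{v:h(v)\le\theta/4\}$. Take a shortest path in $D$ from each vertex of $Z$ to $s$, and then a shortest path from $s$ to each vertex of these paths. Their union $K$ satisfies $\dist_K(s,x)\le E$ and $\dist_K(x,s)\le\theta/4+2E$ for all $x\in V(K)$.

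For $v\notin Z$, let $w$ be the last vertex of $Z$ on its root path. Lemma~\ref{lem:additive} gives $h(w)\ge\theta/4-3d$, and hence
\[
\tau(w,v)\le h(v)-h(w)+11d\le\theta/4+28d .
\]
Contract $V(K)$ to a vertex $o$, apply Theorem~\ref{thm:rooted} at $o$, and reverse the resulting orientation. Distances from $o$ are then at most $\theta/4+28d+E$, and distances to $o$ are at most $E$. Together with $K$, this gives an orientation of $G$ in which all distances from and to $s$ are at most $\theta/4+28d+3E$.
\end{proof}

\section{Graphs of given order}\label{sec:order}

All lengths in this section are $1$. Lemma~\ref{lem:cactus} supplies the examples for both main theorems. The rest of the section shows that no graph of the same order and diameter is asymptotically worse. For $r,m\ge0$, define
\[
\Psi(r,m)=r^2+\max_{0\le x\le r}\bigl(x^2-2(x-m)_+^2\bigr).
\]
The maximum is attained at $x=\min\{2m,r\}$. The function $\Psi$ is nondecreasing and $O(r)$-Lipschitz in $m$, and is constant in $m$ for $m\ge r$. Direct substitution gives
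\begin{equation}\label{eq:Psi}
\Psi(\lfloor d/2\rfloor,m)=\psi(m/d)\,d^2+O(d).
\end{equation}

\subsection{Trees of cycles}

Let $a_1,\ldots,a_k$ be positive integers, and let $0\le j\le k$. Begin with a single vertex $o$, called a tip. In step $i$, attach at every tip $x$ a new cycle of length $2a_i+1$. Replace the tip $x$ by one of its neighbours on this cycle if $i\le j$, and by both if $i>j$. After $k$ steps, take two copies of the graph and identify their vertices $o$. The result $C(a_1,\ldots,a_k;j)$ is simple, planar and bridgeless, and has diameter $2\max_i(i-1+a_i)$.

\begin{lemma}\label{lem:cactus}
The oriented diameter of $C(a_1,\ldots,a_k;j)$ is at least $2\sum_{i\le j}a_i+4\sum_{i>j}a_i$.
\end{lemma}

\begin{proof}
Every block is a cycle, and so is directed in any strong orientation. In one copy, let $x$ be the tip after step $j$. The round trip between $o$ and $x$ has length $\sum_{i\le j}(2a_i+1)$. Starting from $x$, move in each later step to the out-neighbour on the new cycle. This ends at a vertex $u$ with $\dist(u,x)=2\sum_{i>j}a_i$. In-neighbours lead in the same way to a vertex $v$ with $\dist(x,v)=2\sum_{i>j}a_i$. Thus $\dist(u,o)+\dist(o,v)$ is at least the stated bound. Choose $u',v'$ similarly in the other copy. Then $\dist(u,v')+\dist(u',v)$ is at least twice the bound.
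\end{proof}

\begin{lemma}\label{lem:sharp}
Let $a,k$ be positive integers with $\log a\le k\le a$, and let $G=C(a,\ldots,a;0)$, built in $k$ steps. If $G$ has order $n$ and diameter $d$, then $\odiam(G)\ge\theta(G)/2+(d\log n)/16$.
\end{lemma}

\begin{proof}
We have $d\le4a$ and $n\le2^{k+2}a$, so $\log n\le4k$. Any two vertices are joined by a chain of at most $2k$ cycles, so $\theta(G)\le2k(2a+1)$. By Lemma~\ref{lem:cactus}, $\odiam(G)-\theta(G)/2\ge k(2a-1)\ge ka\ge(d\log n)/16$.
\end{proof}

\subsection{Balancing the root distances}

Let $J$ be a connected bridgeless graph with at most $n$ vertices, in which every vertex is within distance $r\ge1$ of a root $o$. Fix a shortest-path tree $T$ rooted at $o$, and put $\dep(v)=\dist_J(o,v)$. We first fix a system of ears and assign weights to it, working from the deepest ears towards the root. We then orient the ears in the opposite order.

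\emph{Stages and groups.} Put $U_r=\{o\}$. For $i=r,\ldots,1$, stage $i$ extends an initial set $U_i$, containing all vertices of depth at most $r-i$, to a set $U_{i-1}$.

Call two branches of $U_i$ adjacent if an edge of $J$ joins them. The branches having a neighbour can be partitioned into stars, each with a \emph{centre} and at least one \emph{leaf}; we call these stars \emph{groups}. For each leaf, fix an edge joining it to its centre, called its \emph{link}. A branch with no neighbour has an edge outside $T$ to some $y\in U_i$, since $J$ is bridgeless. We make it the centre of a group with one \emph{empty leaf}, whose link is this edge and whose parent is declared to be $y$.

Let $U_{i-1}$ consist of $U_i$ and the root paths of the ends of all links. It contains the top vertex of every branch of $U_i$, and hence all vertices of depth at most $r-i+1$. Moreover, the parent of every branch of $U_{i-1}$ lies in $U_{i-1}\setminus U_i$.

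\emph{Weights and requests.} For $i=1,\ldots,r$ in turn, we give each branch $Q$ of $U_i$ a weight $\wt(Q)$ and let each group of stage $i$ place requests at some parents of its branches. Branch weights and requests are powers of two, and an empty leaf has weight $0$. The weight of $Q$ is the largest request placed in stage $i-1$ at a vertex of $Q$, or $1$ if there is none.

In a group whose centre has weight $c$, call a leaf \emph{heavy} if its weight exceeds $c$, and \emph{light} otherwise. Let $\sigma$ be the total weight of the light leaves. There are three types of group.
\begin{enumerate}
\item[(a)] If $\sigma<c$ and no leaf is heavy, request $c$ at the parent of the centre.
\item[(b)] If $\sigma\ge c$, request $2c$ at the parent of the centre, and $\wt(L)$ at the parent of each heavy leaf $L$.
\item[(c)] If $\sigma<c$ and some leaf is heavy, request $\wt(L)$ at the parent of each heavy leaf $L$, and $2\wt(L)$ at the parent of each light leaf $L$.
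\end{enumerate}
In each type, the sum of the requests is at most the total weight of the group. Hence the total weight in stage $i$ is at most the total weight in stage $i-1$ plus the number of branches of $U_i$. The branches of all stages have distinct top vertices. Therefore every weight and every request is at most $n$.

\emph{States.} In the part oriented so far, write
\[
R(v)=\dist(o,v)-\dep(v),\qquad B(v)=\dist(v,o)-\dep(v).
\]
These numbers do not increase when arcs are added. Stage $i$ has a \emph{base} $A$ and a \emph{unit} $\lambda\ge i$. At its start, each $v\in U_i$ has an integer \emph{state} $z(v)$. All states have the same parity, and
\begin{equation}\label{eq:state}
R(v)\le A+z(v)\lambda,\qquad B(v)\le A-z(v)\lambda .
\end{equation}
For an integer $y$ of the other parity, we say that $v$ \emph{admits} $y$ if \eqref{eq:state} holds with $A+\lambda$ in place of $A$ and $y$ in place of $z(v)$. Every $v\in U_i$ admits both $z(v)-1$ and $z(v)+1$.

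The leaves of a group may be processed in any order. When $L$ is processed, its \emph{ear} consists of its link and the two tree paths from the ends of the link back to the part already oriented. One end of the ear is the parent of $L$. The other is the parent of the centre or a previously added vertex of the centre. The new vertices on the two tree paths form the two \emph{sides} of the ear; a side may be empty.

\begin{lemma}\label{lem:ear}
Suppose that the ends $a$ and $b$ of an ear admit $\alpha$ and $\beta$, respectively, where $\alpha<\beta$. Direct the ear from $a$ to $b$. Then the vertices on the side of $a$ admit $\alpha,\alpha+2,\ldots,\beta-2$, and those on the side of $b$ admit $\alpha+2,\ldots,\beta$.
\end{lemma}

\begin{proof}
Let the link be $pq$, with $p$ a descendant of $a$ and $q$ a descendant of $b$. A vertex $v$ on the side of $a$ satisfies $R(v)\le R(a)$. Since $\dep(v)\ge r-i+1$, following the ear from $v$ to $b$ gives
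\[
B(v)\le B(b)+\dep(p)+\dep(q)+1-2\dep(v)\le B(b)+2i-1\le B(b)+2\lambda .
\]
This proves the first assertion. The second is symmetric.
\end{proof}

Call an integer $y$ \emph{safe} for a branch $Q$ if the group of $Q$ has placed a request at a vertex $x$ such that one of the following holds:
\begin{align}
&\text{the request is at least }\wt(Q),\text{ and }|y|\le\max\{|z(x)|-1,1\};\label{eq:win}\\
&\text{the request is at least }2\wt(Q),\text{ and }|y|\le\max\{|z(x)|+1,3\}.\label{eq:lose}
\end{align}
Thus a state may move away from zero only when the weight is halved. The next lemma achieves this for arbitrary states of the parents.

\begin{lemma}\label{lem:group}
The ears of every group can be oriented so that each new vertex admits an integer that is safe for its branch.
\end{lemma}

\begin{proof}
Let $z$ be the state of the parent of the centre, and let $z_L$ be the state of the parent of a leaf $L$. For an integer $t$, let $\omega(t)$ be a member of $\{t-1,t+1\}$ of least absolute value, chosen once and for all. Then $|\omega(t)|\le\max\{|t|-1,1\}$. Lemma~\ref{lem:ear} is used for every ear below.

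In type (a), we arrange that all new vertices of the centre admit $y=\omega(z)$. At each ear, the end towards the centre admits $y$, and the parent of the leaf admits some value different from $y$. The side in the centre then admits $y$, and the side in the leaf admits $y-2$ or $y+2$. The centre satisfies \eqref{eq:win}. Every leaf has weight at most $c/2$, and so satisfies \eqref{eq:lose} with $x$ the parent of the centre.

For the other types, we show that any set of leaves can be processed so that the following holds for each of its leaves $L$.
\begin{itemize}
\item[$(*)$] The side in $L$ admits $\omega(z_L)$, and it admits one of $z\pm1$. The side in the centre admits one of $z\pm1$, and it admits one of $z_L\pm1$.
\end{itemize}
First process the leaves with $z_L\ne z$, maintaining that all added vertices of the centre admit both $z-1$ and $z+1$. If $z_L>z$, then $z_L\ge z+2$. Use the value $z-1$ at the end towards the centre and $z_L+1$ at the parent of $L$. The side in the centre admits $z-1,\ldots,z_L-1$, and the side in $L$ admits $z+1,\ldots,z_L+1$. The case $z_L<z$ is symmetric. Then process the leaves with $z_L=z$. Use $\omega(z)$ at the parent of $L$ and the other member of $\{z-1,z+1\}$ at the end towards the centre. Each side admits the value used at its end, so this step can be repeated. This proves $(*)$.

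In type (b), apply $(*)$ to all leaves. Each heavy leaf satisfies \eqref{eq:win} with its own parent. The centre and the light leaves have weight at most $c$, and satisfy \eqref{eq:lose} with the parent of the centre.

In type (c), apply $(*)$ to the heavy leaves, which again satisfy \eqref{eq:win}. Each added vertex of the centre admits one of $z_L\pm1$ for some heavy $L$. This value is safe by \eqref{eq:lose}, because $\wt(L)\ge2c$. Now process each light leaf $L$. The end of its ear in the centre admits a safe value $y$. At the other end, use a member of $\{z_L-1,z_L+1\}$ different from $y$. The side in the centre admits $y$, and the side in $L$ satisfies \eqref{eq:lose} with the parent of $L$.
\end{proof}

\begin{lemma}\label{lem:balanced}
The graph $J$ has a strong orientation in which every distance from $o$ and every distance to $o$ is at most $\frac12\Psi(r,\log n)+O(r^{3/2})$.
\end{lemma}

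\begin{proof}
Put $k=\lceil\sqrt r\rceil$ and $M=\lfloor\log n\rfloor$. In stage $i$ use the unit $\lambda_i=k\lceil i/k\rceil$, so that $i\le\lambda_i<i+k$. Let $F_i(b)$ be the maximum of $\sum_{j=1}^i\varepsilon_j\lambda_j$ over all signs $\varepsilon_j=\pm1$ of which at most $b$ are positive. Then $F_i(b)$ is nondecreasing in $b$, and
\begin{equation}\label{eq:F}
F_i(b)\ge F_{i-1}(b)-\lambda_i,\qquad F_i(b+1)\ge F_{i-1}(b)+\lambda_i .
\end{equation}
Set $X=3\lambda_r+\max_{0\le i\le r}F_i(M)$. We maintain the following condition: at the start of stage $i$, every vertex $x$ at which this stage places a request $2^b$ satisfies
\begin{equation}\label{eq:invariant}
|z(x)|\lambda_i\le X-F_i(b).
\end{equation}
It holds in stage $r$ with $A=0$ and $z(o)=0$, since every request is at most $n$.

In stage $i$, apply Lemma~\ref{lem:group} to all groups; different groups use disjoint sets of edges. Increase $A$ by $\lambda_i$. Give every new vertex its safe value as its state, and every old vertex any value that it admits. Suppose that a new vertex lies in a branch of weight $2^b$ and receives the state $y$. We have $X-F_{i-1}(b)\ge3\lambda_i$. Together with \eqref{eq:F} and \eqref{eq:invariant}, either of \eqref{eq:win} and \eqref{eq:lose} therefore gives
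\begin{equation}\label{eq:next}
|y|\lambda_i\le X-F_{i-1}(b).
\end{equation}
The requests of stage $i-1$ are placed at new vertices, and each is at most the weight of the branch containing that vertex. If $\lambda_{i-1}=\lambda_i$, then \eqref{eq:next} is the required condition for the next stage.

If $i>1$ and $\lambda_{i-1}\ne\lambda_i$, round each number $z(v)\lambda_i$ towards zero to an even multiple of $\lambda_{i-1}$, and use this multiple to define the new state. After increasing $A$ by a further $2\lambda_{i-1}$, both \eqref{eq:state} and \eqref{eq:invariant} hold. There are at most $k$ such changes, and together they add $O(r^{3/2})$ to the base.

Finally, $F_{i-1}(b)\ge-\sum_{j<i}\lambda_j$. By \eqref{eq:next}, every vertex added in stage $i$ satisfies
\[
R(v),\,B(v)\le\sum_{j=i}^r\lambda_j+X+\sum_{j<i}\lambda_j+O(r^{3/2})=\frac{r^2}2+X+O(r^{3/2}).
\]
The maximum defining $F_i(M)$ gives positive signs to the largest terms, so
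\[
F_i(M)=\frac{i^2}2-(i-M)_+^2+O(r^{3/2}).
\]
Hence $r^2/2+X\le\frac12\Psi(r,\log n)+O(r^{3/2})$. Adding $\dep(v)\le r$ and orienting the unused edges arbitrarily completes the proof.
\end{proof}

To pass from radius to diameter, we use the central subgraph of Ai, Chen, Feng, Lei, Lin, Ren, Wang and Zheng.

\begin{theorem}[\cite{ACF}]\label{thm:core}
Every connected bridgeless simple graph of diameter $d\ge3$ has a subgraph $H$, possibly a single vertex, such that $H$ has a strong orientation of diameter at most $5d$ and every vertex is within distance $\lfloor d/2\rfloor$ of $H$.
\end{theorem}

This is Lemma~2.1 of~\cite{ACF} together with the paragraph following its proof. The bound $5d$ is read off from their inequality (1), in which the potential lies in $[0,2d]$ and the path length $h$ is at most $d$. When the radius equals $d/2$, a central vertex serves as $H$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
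Put $r=\lfloor d/2\rfloor\ge2$. Let $G$ have at most $n$ vertices and diameter at most $d$. Take $H$ from Theorem~\ref{thm:core}, or any single vertex if the diameter is at most $2$. Contract $V(H)$ to a root and apply Lemma~\ref{lem:balanced}. Every vertex of $G$ can then reach $H$, and be reached from $H$, within $\frac12\Psi(r,\log n)+O(r^{3/2})$ steps. Joining two such paths inside $H$ costs at most $5d$. The upper bound follows from \eqref{eq:Psi}.

For the lower bound, let
\[
m=\min\{r,\lfloor\log(n/d^2)\rfloor\},\qquad x=\min\{2m,r\},\qquad j=r-x,\qquad k=j+m,
\]
and take $C(a_1,\ldots,a_k;j)$ with $a_i=r+1-i$. Its diameter is $2r\le d$, and its order is at most $1+2^{m+1}r(r+1)\le2^md^2\le n$. By Lemma~\ref{lem:cactus}, its oriented diameter is at least
\[
(r^2-x^2)+2\bigl(x^2-(x-m)^2\bigr)=\Psi(r,m)\ge\Psi(r,\log n)-O(d\log d).
\]
Another application of \eqref{eq:Psi} finishes the proof.
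\end{proof}

\end{document}
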